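# Dimer order and spin gap of spin-1 boson chains across the Mott transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic spin-1 bosons on a chain are expected to dimerize at odd filling. We prove this for the Bose–Hubbard model, with no cutoff on the occupation numbers, at every odd filling, in an open region of small hopping with $U_2$ close to $U/2$. We also prove that the spin gap stays open at both edges of the Mott lobe and in the doped system beyond them. The lobe is therefore left by adding or removing an even number of atoms, and the usual one-particle formula overestimates its width. The proof combines a loop expansion with reflection positivity at a few bonds that charge is prevented from crossing.

## I. Introduction

Sodium atoms in an optical lattice carry spin 1 and interact antiferromagnetically. On a chain at odd filling their Mott insulator was predicted to dimerize [1–3]. Apaja and Syljuåsen [4] found Monte Carlo evidence for this in the lowest lobe, on chains of up to 32 sites, and density-matrix calculations agree [5]. A spin gap and singlet pairing have also been predicted outside the lobes [3,6].

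The total spin of the ground state is known rigorously [7]. Dimerization has been proved for the singlet-projector spin chain [8,9] and for $O(n)$ spin chains with large $n$ [10]. We know of no proof of dimerization, or of a spin gap in this regime, for the boson model.

On a ring of $L$ sites the Hamiltonian is $H=\sum_xh_x+\sum_bV_b$, with $b=(x,x+1)$ and

$$
V_b=-t\sum_\alpha(a^\dagger_{x\alpha}a_{x+1,\alpha}+{\rm h.c.}),\qquad
h_x=-\mu n_x+\frac U2n_x(n_x-1)+\frac{U_2}2(\vec S_x^{\,2}-2n_x)+{\rm const}. \tag{1}
$$

Fix an odd filling $p$. We put $\delta=U-2U_2$ and $s=t/\delta$, and assume

$$
0<s\le s_p,\qquad 0<\delta\le s^2U, \tag{2}
$$

with $s_p$ small. Positive constants $C,c$ depend only on $p$. We write $E_0$ for the lowest energy over all atom numbers $N$.

The constant in (1) is chosen so that the triplet $|\alpha\rangle$ of $p$ atoms has energy zero. A site in this triplet is called *idle*. The singlets of $p\mp1$ atoms have energies $\varepsilon_-=\mu-U(p-1)$ and $\varepsilon_+=\delta-\varepsilon_-$, and we only consider $\varepsilon_\pm>0$. The level with $p+m$ atoms and spin $S$ has energy

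$$
\tfrac12Um^2+\tfrac12(\varepsilon_+-\varepsilon_-)m+U_2\left[\tfrac12S(S+1)-1\right].
$$

Outside the five states just named this is at least $cU(1+m^2)$.

Put $t_-=(p+2)t/3$, $t_+=(p+1)t/3$ and $u=\sqrt{t_+t_-}$. Within the five states, a singlet of $p\pm1$ atoms changes places with an idle neighbour with amplitude $-t_\pm$. The only other process is

$$
V_b^{\rm pair}=-u\,(|\Phi\rangle\langle\Omega|+{\rm h.c.}).
$$

Here $\Omega=\sum_\alpha|\alpha,\alpha\rangle$, and $\Phi$ is the sum of the two states with one singlet of each kind on the bond. The exchange operator is $Q=|\Omega\rangle\langle\Omega|$, and the exchange scale is $J=2u^2/\delta$, of order $ts$.

Our first tool is a loop expansion of the type used in Ref. [11]. With $A=\sum_\alpha a_\alpha a_\alpha$ one has $\vec S^2-2n=n(n-1)-A^\dagger A$. In first quantization, $\frac12A^\dagger A$ is the sum of $\sum_{\alpha\alpha'}|\alpha\alpha\rangle\langle\alpha'\alpha'|$ over the pairs of atoms on a site. Expanding $Z={\rm Tr}\,e^{-\beta H}$ in these terms and in the hopping gives a positive measure on world lines. A pair term turns two lines back on each other, and the lines close into loops of weight 3.

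In the $S^z$ basis, with $A=2a_+a_-+a_0^2$, a loop is either neutral or has one of two orientations. An oriented loop carries $S^z=+1$ where it runs up in time and $-1$ where it runs down. In this basis $H$ has no positive off-diagonal entries, so it has a nonnegative ground state.

Inserting $g\in O(3)$ in the trace gives weight ${\rm tr}\,g^w$ to a loop that winds $w$ times in time. Averaging over $g$ yields

$$
{\rm Tr}\,(1-P_{\rm inv})e^{-\beta H}\le 2Z\;{\rm Prob}(\text{some loop winds in time}), \tag{3}
$$

where $P_{\rm inv}$ projects on the $O(3)$-invariant states.

We bound probabilities by altering the Hamiltonian in time slabs, in the spirit of McBryan and Spencer [12]. For number-conserving alterations $H_j$ taken from a finite list,

$$
{\rm Tr}\prod_je^{-TH_j}\le C_L\exp\Big[-T\sum_jE_0({\rm Re}\,H_j)\Big], \tag{4}
$$

with $C_L$ independent of the number of slabs. To see this, use the trace norm for one factor and the operator norm for the rest. Small alterations are handled by the following lemma.

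**Lemma 1.** Let $H'=\sum h_x+\sum Y_b$, with number-conserving bond terms satisfying $\pm Y_b\le C\delta(1+n_x+n_{x+1})$. Its ground states have $\langle n_x\rangle\le C$. Changing $k$ bond terms by at most $\zeta(1+n_x+n_{x+1})$ each, with $\zeta\le C\delta$, changes $E_0$ by at most $C\zeta k$.

*Proof.* Let $x$ maximize $\langle n_x\rangle$. Resetting this site to an idle state cannot lower the energy, so $\langle h_x\rangle\le C\delta(1+\langle n_x\rangle)$. Since $h_x\ge cU(n_x-p)^2-CU$, the first claim follows. For the second, use each ground state as a trial state for the other Hamiltonian. ∎

The one deep input is a theorem of Duminil-Copin, Li and Manolescu [13]. It concerns the continuum random-cluster model on $\mathbb Z\times\mathbb R$ with cluster weight $q>4$ and bridge rate equal to $q$ times the cut rate. Under the free infinite-volume measure, the cluster of the origin reaches distance $r$ with probability at most $e^{-cr}$.

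Let $e_0$ be the ground-state energy per site of $-\sum_jQ_j$.

**Lemma 2.** There is $B_0>0$ such that, on an open chain of $n$ spins, $-\sum Q_j-BS^z\ge e_0n-C$ for $|B|\le B_0$. At $B=0$ the ground-state energy is at most $e_0n+C$.

*Proof.* Joining two chains changes the energy by at most 3. This settles $B=0$ and allows us to take $n$ even.

The trace is a sum over planar loops of weight 3. Group the sites in pairs, and read a $Q$ inside a pair as a cut and a $Q$ between pairs as a bridge. Open the time circle and cap each pair at both ends, which changes probabilities by at most a factor $3^n$. By Euler's formula the result is the free random-cluster measure with $q=9$, cut rate $1/3$ and bridge rate 3 [9,11].

A configuration with $S^z=k$ has at least $|k|$ winding loops, hence at least $|k|/2$ distinct clusters joining bottom to top. Given some clusters, the rest has free boundary conditions on a smaller domain and is dominated by the infinite-volume free measure. The probability is therefore at most $C_ne^{-c\beta|k|/2}$. Letting $\beta\to\infty$, the sector $S^z=k$ lies at least $c|k|/2$ above the ground state. ∎

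## II. Results

Define

$$
\gamma_\pm=\varepsilon_\pm-2t_\pm-Je_0,\qquad \kappa=Js^{9/10},
$$

and let $\mathcal M$ be the interval of $\mu$ on which both $\gamma_\pm\ge-\kappa$. Let $E(N)$ be the lowest energy of $N$ atoms with the $\mu$ term omitted. The Mott lobe, with edges $\mu_\pm$, is the set of $\mu$ at which $N=pL$ is a ground-state sector on all large even rings.

**Theorem.** For every odd $p$ there is $s_p>0$ such that the following hold under (2), for each fixed $\mu\in\mathcal M$ and all sufficiently large even $L$.

(a) *Phase boundaries.* The lobe contains the point $\varepsilon_+=\varepsilon_-$ and lies strictly inside $\mathcal M$. If $-\kappa\le\gamma_\pm\le-CJs$, every ground state is doped, with

$$
c\sqrt{|\gamma_\pm|/t}\le\pm(N/L-p)\le C\sqrt{|\gamma_\pm|/t}.
$$

(b) *Spin gap.* Every state orthogonal to the $O(3)$-invariant states has energy at least $E_0+cJ$. This covers all states with nonzero total spin or odd $N$. In particular,

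$$
\liminf_L\,[E(pL+1)-E(pL)]\ge\mu_++cJ,\qquad
\limsup_L\,[E(pL)-E(pL-1)]\le\mu_--cJ. \tag{5}
$$

(c) *Dimer order.* There is a range $R$, depending only on $p$, such that the local operators

$$
O_x=\exp\Big[i\pi\sum_{j=0}^{R-1}(1-j/R)\,S^z_{x+j}\Big]
$$

have long-range order at wave number $\pi$ in the ground state with $N=pL$:

$$
\Big\langle\Big|\sum_x(-1)^xO_x\Big|^2\Big\rangle\ge cL^2 .
$$

Degenerate ground states, if any, are averaged.

In the proof we take $\varepsilon_-\le\varepsilon_+$. The other case follows by exchanging the roles of $p-1$ and $p+1$. We call the two singlets a *vacancy* ($p-1$ atoms) and a *doublon* ($p+1$ atoms), with projectors $v_x$ and $d_x$. Let $w_x$ equal $1+(n_x-p)^2$ outside the five low states and zero on them. Write $\gamma=\gamma_-$.

**Energy of an open chain.** We first need the energy per site to an accuracy of order $Js^2$.

**Lemma 3.** On an open chain of $m$ sites, for $|B|\le B_0J$,

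$$
E_0(H-BS^z)\ge m\big[Je_0-CJs^2-Ct^{-1/2}(CJs-\gamma)_+^{3/2}\big]-Ct, \tag{6}
$$

$$
E_0(H)\le m\big[Je_0+CJs^2-ct^{-1/2}(-\gamma-CJs)_+^{3/2}\big]+Ct. \tag{7}
$$

If $\gamma\ge-CJ$, then on a chain or a ring

$$
H\ge\sum_x\big(\tfrac14\delta\, d_x+cUw_x\big)-CJm. \tag{8}
$$

*Proof.* The part of $V_b$ that involves higher levels has expectation at most

$$
Ct\,(\langle w\rangle^{1/2}+\langle w\rangle),\qquad w=w_x+w_{x+1}. \tag{9}
$$

A fraction of the on-site energy absorbs it, at a cost $Ct^2/U\le CJs^2$ per bond. Sites in higher levels are then frozen and cut the chain into segments. Each has spare energy $cUw_x$, which pays for its field term and for the boundary term $Ct$. It thus suffices to treat the five states.

For (8), note that vacancy hopping is at least $-2t_-\sum v_x$ and doublon hopping is at least $-Ct\sum d_x$. Also $V_b^{\rm pair}\ge-\delta(d_x+d_{x+1})/16-CJ$.

For (6) and (7) we use the standard strong-coupling transformation [14]. Let

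$$
G_b=\frac u\delta\big(|\Phi\rangle\langle\Omega|-|\Omega\rangle\langle\Phi|\big),\qquad G=\sum_bG_b .
$$

This generator commutes with $S^z$. Expand $e^{-G}He^{G}$ through third order in $t$. The Taylor remainder has norm at most $Cts^3m$, and the first-order pair terms cancel. The second- and third-order terms are sums of operators $X$ on at most four sites, of norms $CJ$ and $CJs$ respectively.

Let $P$ project on the states with no doublon in the support of $X$. The term $X-PXP$ is absorbed by a small fraction of the doublon energy, at a cost $CJ^2/\delta\le CJs^2$. Its expectation vanishes in doublon-free states.

At third order $PXP$ conserves the number of vacancies. It vanishes when there are none, since three hops cannot restore all occupation numbers. Hence these terms sum to at most $CJs\sum v_x$ in absolute value.

After bounding doublon hopping as above, the doublons are frozen. They cut the chain and have spare energy $c\delta\gg t$. We are left with doublon-free segments.

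On a segment with $n$ vacancies, the second-order terms are of two kinds. One is $-JQ$ on adjacent spins. The other, of amplitude $-J/2$, moves a vacancy across two adjacent spins and applies $Q$ to them.

Label the spins in order, as in Ref. [15]. A state is then a function $\psi(\mathbf g)$ with values in the spin space, where $g_j$ counts the vacancies between spins $j$ and $j+1$. Let $K$ be the vacancy hopping plus $2t_-n$. It acts trivially on the spins, and

$$
\langle K\rangle=t_-\sum_{\{\mathbf g,\mathbf g'\}}\|\psi(\mathbf g)-\psi(\mathbf g')\|^2+t_-\sum_{\mathbf g}\nu(\mathbf g)\|\psi(\mathbf g)\|^2 .
$$

The first sum runs over pairs related by one hop, and $\nu$ counts blocked hops. The Hamiltonian is $(\varepsilon_--2t_-)n+K-J\sum Q_j+JD$, where

$$
\langle D\rangle=\sum_j\Big[\sum_{g_j\ge1}\langle\psi(\mathbf g),Q_j\psi(\mathbf g)\rangle-{\rm Re}\sum_{g_j=1}\langle\psi(\mathbf g^-),Q_j\psi(\mathbf g^+)\rangle\Big].
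$$

Here $\mathbf g^\pm$ is obtained by moving the single vacancy in gap $j$ one step right or left.

The terms with $g_j=1$ cancel up to the differences $\psi(\mathbf g^\pm)-\psi(\mathbf g)$. The terms with $g_j\ge2$ involve blocked hops. Therefore

$$
|\langle D\rangle|\le C\big(\langle K\rangle/t+\sqrt{n\langle K\rangle/t}\,\big),\qquad\text{so}\qquad \pm JD\le \tfrac12K+CJsn .
$$

The operator $K$ describes free fermions, and its lowest energy lies between $ctn^3/m^2$ and $Ctn^3/m^2$. By Lemma 2, the energy of a segment of length $m$ is at least

$$
Je_0m+(\gamma-CJs)n+ctn^3/m^2-CJ .
$$

Minimizing over $n$ and adding the segments gives (6). For (7), apply $e^G$ to the product of the ground states of $K$ and $-\sum Q_j$, and optimize $n$. ∎

**Phase boundaries.** Take $\varepsilon_\pm=\delta/2$. Divide time into intervals of length $T_0=(t\delta)^{-1/2}$. Call a site and an interval an *active cell* if a hop touches it or if $n_x\ne p$ in it.

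In $k$ given cells, multiply the adjacent hopping by $M=s^{-1/2}$ and subtract $\frac14\delta\,1_{n_x\ne p}$ from $h_x$. If all $k$ cells are active, the weight of a configuration grows by at least $M^{k/2}$.

The ground-state energy falls by at most $CMt$ per altered site. Indeed, by Lemma 1 we may delete the adjacent hopping at this cost, and the isolated site still has lowest energy zero. Since $MtT_0=1$, Eq. (4) bounds the probability that all $k$ cells are active by $C_L(Cs^{1/4})^k$.

If $N\ne pL$, a connected set of active cells extends over all times. It contains a self-avoiding path of $\beta/T_0$ cells. Summing over such paths and letting $\beta\to\infty$ shows that all sectors $N\ne pL$ lie at least $\sqrt{t\delta}$ above $E_0$. The same argument applies to open chains.

Now cut the ring at both ends of an interval $\Lambda$. By Lemma 1, the ring ground state exceeds the ground-state energy of the cut system by at most $Ct$. Hence, uniformly in $\Lambda$,

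$$
{\rm Prob}(N_\Lambda\ne p|\Lambda|)\le C\sqrt s . \tag{10}
$$

Changing $\gamma$ to $\gamma'$ adds $(\gamma'-\gamma)(pL-N)$ to $H$. For $-\kappa\le\gamma\le-CJs$, compare (7) at $\gamma$ with (6) at $\gamma'=C'Js$, where $C'$ makes the last term in the bracket of (6) vanish. This gives the lower bound on the doping. Taking $\gamma'=2\gamma$ gives the upper bound. This proves (a).

**Walls.** The boson chain is not reflection positive in space, but it can be made so at a chosen bond at small cost. Set

$$
W=\lceil s^{-7/4}\rceil,\qquad \ell=\lceil s^{-1/2}\rceil,\qquad \eta=s^{1/12}.
$$

A *wall* at $b=(y,y+1)$ replaces $V_b$ by $-JQ_b+C_1J(z_y+z_{y+1})$. Here $z_x=1_{n_x=p+1}$, and the constant $C_1$ is fixed below.

Let $H'$ be $H$ with possibly some walls and a field $-\sum B_xS^z_x$, where $|B_x|\le B_0J$. We place new walls only at distance more than $\ell+2$ from these. Call $b$ *typical* for a state if the averages over the sites within distance 2 of $b$, and over those within distance $\ell+2$, satisfy

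$$
\langle v\rangle\le Cs^{7/12},\qquad\langle d\rangle\le Cs^2,\qquad\langle w\rangle\le Cs^4 . \tag{11}
$$

**Lemma 4.**

(i) Inserting a wall lowers $E_0(H')$ by at most $CJs$.

(ii) For any ground state of $H'$, the averages over an interval of $W$ sites free of field and walls satisfy (11). The middle half of such an interval contains a typical bond.

(iii) Inserting walls at one or two bonds that are typical for a nonnegative ground state raises $E_0(H')$ by at most $C\eta J$.

*Proof.* Let $V'=V_{b-1}+V_{b+1}+V_b-V_b^{\rm pair}$. Since $[h_y+h_{y+1},G_b]=-V_b^{\rm pair}$,

$$
e^{-G_b}H'e^{G_b}=H'-V_b^{\rm pair}-JQ_b+\tfrac32J|\Phi\rangle\langle\Phi|+[V',G_b]+\mathcal R. \tag{12}
$$

Because $G_b$ has finite rank on its bond, $\pm\mathcal R\le CJs(1+n_{y-1}+n_{y+2})$.

(i) Attach a phase to the transfer of an atom across $b$, in both $V_b$ and $G_b$. This cannot lower $E_0$, since the off-diagonal entries of $H'$ are nonpositive.

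Average (12) over the phase. Only terms with no net transfer across $b$ survive, so $V_b$ and $[V_{b\pm1},G_b]$ disappear. Apart from $-JQ_b$, the surviving new terms of order $J$ act between states with $p+1$ atoms on one site of $b$ and $p-1$ on the other. They are at most $C_1J(z_y+z_{y+1})$ for a suitable $C_1$. Evaluating the average in a ground state of the walled Hamiltonian proves (i).

(ii) Let $\Lambda$ be the interval and $H_\Lambda$ its open-chain Hamiltonian. Lemma 1 gives $\langle H_\Lambda\rangle\le E_0(H_\Lambda)+Ct$. As $E_0(H_\Lambda)\le0$ and $t\le CJW$, Eq. (8) gives the bounds on $d$ and $w$.

Next lower $\gamma$ by $tW^{-2/3}$, which exceeds $\kappa$, and compare (6) with (7). This gives $\langle pW-N_\Lambda\rangle\le CW^{2/3}$. The bound on $v$ follows from

$$
\sum v_x\le pW-N_\Lambda+\sum(d_x+Cw_x).
$$

Averaging over $b$ then produces a typical bond.

(iii) Let $\psi$ be the ground state. Take $\phi(x)=1$ on the four sites nearest $b$, falling linearly to zero over $\ell$ sites on each side. Put $X=\sum\phi(x)(p-n_x)$. Let $F$ equal 1 for $X\le1/3$, equal 0 for $X\ge2/3$, and be linear in between.

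By (11), all sites in the support of $\phi$ are idle with probability $1-O(\eta)$, so $\|F\psi\|^2\ge1/2$. A hop changes $F$ by at most $C/\ell$. The localization identity and positivity of $\psi$ give

$$
\langle F\psi,(H'-E_0)F\psi\rangle=\tfrac12\langle\psi,[F,[H',F]]\psi\rangle\le\frac C{\ell^2}\sum_{b'}|\langle V_{b'}\rangle|\le\frac{Ct\,s^{7/12}}\ell\le C\eta J .
$$

The sum runs over the $O(\ell)$ bonds near $b$. We used (9) and the bound $Ct(\langle v\rangle+\langle d\rangle+\langle d\rangle^{1/2})$ for the five-state part of $V_{b'}$.

In $F\psi$, a vacancy on $b$ requires a site with more than $p$ atoms in the support of $\phi$. This has probability at most $C\ell s^2\le Cs^{3/2}$.

Take the normalized trial state $\psi'\propto e^{-G_b}F\psi$. Since $\|G_b\|\le Cs$, the bond $b$ fails to be idle in $\psi'$ with probability at most $Cs^{3/2}$. By (12), it remains to bound three contributions:

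- The term $V_b-V_b^{\rm pair}$ has expectation at most $Cts^{3/2}$. Its five-state part acts between non-idle states, and (9) bounds the rest by $Cts^2$.
- The commutator $[V',G_b]$ has no matrix element between states that are idle on all four sites. Its expectation is at most $CJs^{7/24}$.
- The terms $J|\Phi\rangle\langle\Phi|$, $Jz$ and $\mathcal R$ contribute at most $CJs$.

All are $O(\eta J)$. For two distant bonds, use the product of the two cutoffs and of the two unitaries. ∎

**Response to a local field.** A *bump* is a function with $0\le f\le1/2$ and $|f(x+1)-f(x)|\le1/W$, supported in an interval of at most $8W$ sites. Put $B=B_0J/2$.

**Lemma 5.** For all sufficiently large even $L$, if $f$ is a sum of $k$ bumps with supports at least $3W$ apart, then

$$
E_0\Big(H-B\sum_xf(x)S^z_x\Big)\ge E_0(H)-C\eta Jk . \tag{13}
$$

*Proof.* We begin with reflection positivity at the walls, following the method of Ref. [16]. In the real basis,

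$$
Q=\sum_{\alpha\alpha'}|\alpha\rangle\langle\alpha'|\otimes|\alpha\rangle\langle\alpha'| .
$$

Expand the partition function of a walled ring in these couplings. The history of a wall is a finite list of times and index pairs, with measure $\prod J\,d\tau$. The trace over the $i$-th piece between walls is a kernel $\mathcal T_i$ in its two adjacent histories, and $Z={\rm Tr}\prod_i\mathcal T_i$.

The adjoint $\mathcal T_i^\dagger$ is the kernel of the mirror image of the piece, with complex conjugate Hamiltonian and thus reversed field. Hence the Schatten norm satisfies $\|\mathcal T_i\|_{2n}^{2n}=Z_{i,n}$, the partition function of a ring of $2n$ alternately reflected copies. Let $E_{i,n}$ be the ground-state energy of that ring.

Bound any two factors by their Hilbert–Schmidt norms and the others by their operator norms, which are at most $\|\mathcal T_i\|_{2n}$. Letting $\beta\to\infty$ and then $n\to\infty$ gives

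$$
E_0(\text{walled ring})\ge\tfrac12E_{1,1}+\tfrac12E_{2,1}+\sum_{i>2}\limsup_n\frac{E_{i,n}}{2n}. \tag{14}
$$

*Pieces without field.* Write the ring energy as $E_0(H)=eL+r(L)$, where $e$ is the limiting energy per site. Lemma 1 makes the energy additive up to $Ct$, so $|r|\le Ct$. For a field-free piece of length $m_i$, Lemma 4(i) gives

$$
\frac{E_{i,n}}{2n}\ge em_i+\frac{r(2nm_i)}{2n}-CJs . \tag{15}
$$

*Finite-size term.* Let $r_*$ be the lower limit of $r$ over even lengths. A field-free ring has a translation-invariant nonnegative ground state, for which every bond is typical. On a long even ring of length $L'$, place two walls at distance $L/2$. Lemma 4(iii) with (14) and (15) gives

$$
r(L')\ge\tfrac12r(L)+\tfrac12r(2L'-L)-C\eta J .
$$

Let $L'\to\infty$ along a sequence on which $r$ tends to $r_*$. For every even $L\ge2W$ we obtain

$$
r(L)\le r_*+C\eta J . \tag{16}
$$

*Pieces with a bump.* Consider a piece of length $m_i\le10W$ containing one bump. In its ring of copies, remove the walls by Lemma 4(i) and open the ring at a cost $Ct$. The field profile is $\cos\varphi(x)$, with $|\nabla\varphi|\le C/W$.

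Let $\mathcal U_\pm$ rotate site $x$ by $\pm\varphi(x)$ about the second spin axis. Then

$$
H-B\sum_x\cos\varphi(x)S_x^z=\tfrac12\sum_\pm\mathcal U_\pm(H^\pm-BS^z)\,\mathcal U_\pm^\dagger,\qquad H^\pm=\mathcal U_\pm^\dagger H\,\mathcal U_\pm .
$$

Let $H^{\pm\pm}$ be the version with doubled angles, which is unitarily equivalent to $H$. Up to bond terms bounded by $CtW^{-2}(n_x+n_{x+1})$,

$$
H^\pm-BS^z=\tfrac12(H-2BS^z)+\tfrac12H^{\pm\pm}.
$$

Apply Lemma 1 and (6). The energy per site is at least $Je_0-CJs^{37/20}-Ct/W^2$, apart from a boundary term that vanishes as $n\to\infty$. By (7), $e\le Je_0+CJs^2$. Therefore

$$
\limsup_n\frac{E_{i,n}}{2n}\ge em_i-C\eta J . \tag{17}
$$

*Conclusion.* Let $k\ge1$. Using Lemma 4(ii,iii), insert walls one at a time within distance $W$ on both sides of every bump. This costs at most $C\eta Jk$.

If $k\ge s^{-2}$, choose any two field-free pieces as the first two factors in (14). The terms involving $r$ are $O(t)$, which is at most $C\eta Jk$.

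If $k<s^{-2}$, the longest field-free piece grows linearly with $L$. Split it near its middle with one more wall and choose the two parts as the first two factors. For large $L$ their values of $r$ are at least $r_*-\eta J$, and (16) applies.

In both cases (14), (15) and (17) give (13). ∎

**Spin gap.** Tile space-time with blocks of width between $W$ and $2W$ and height $T=s^{-1/8}/J$. Take $\beta$ to be a large multiple of $T$.

Call a block *bad* if a loop meets it and leaves the $3\times3$ array of blocks around it. The array then contains an arc of that loop of one of two kinds. A time-like arc spans a time $T$. A space-like arc spans at least $W/2$ sites between two of its hops.

Fix $k$ blocks at mutual distance at least 20, and one kind for each. During the time span of each array, alter $H$ as follows.

- For a time-like arc, add $-B\sum f(x)S^z_x$, where the bump $f$ equals $1/2$ across the array. Also add $-Js^2\sum_\pm(a_\pm^\dagger a_0+{\rm h.c.})$ at each site of the array.
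- For a space-like arc, multiply each hop in the array of an atom with $S^z=\sigma$ by $e^{\sigma\vartheta}$ if it goes right and by $e^{-\sigma\vartheta}$ if it goes left, with $\vartheta=s^{3/2}$. Also allow hops there that change $S^z$ between $0$ and $\pm1$, with amplitude $-s^3t$.

In the Hermitian part, the factors $e^{\pm\vartheta}$ become $\cosh\vartheta$. By Lemma 1, the alterations other than the field cost at most $CW(Js^2+t\vartheta^2+ts^3)\le C\eta J$ per array. Lemma 5 and (4) bound the altered partition function by

$$
\widetilde Z\le C_LZ\,e^{C\eta JTk}.
$$

For a lower bound, take a configuration in which the $k$ blocks are bad in the prescribed ways, and choose one arc for each.

On a time-like arc, place one spin-changing vertex in the first third of its time span and one in the last third. Orient the part between them upward. Integration over the two vertices gives at least $(Js^2T/3)^2$, and the field gives at least $e^{BT/6}$.

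On a space-like arc, make the two end hops spin-changing and orient the part between them to the right. This gives at least $s^6e^{\vartheta W/2}\ge s^6e^{BT/6}$.

Leave the rest of these loops neutral, which loses at most $3^k$. Every other loop now has a weight of the form $1+2\cosh(\cdot)\ge3$. All terms of $\widetilde Z$ are positive, and different configurations produce different terms. The probability of the event is therefore at most

$$
C_L\big(Cs^{-6}e^{-BT/6+C\eta JT}\big)^k\le C_Le^{-BTk/7}.
$$

A loop that winds in time yields a self-avoiding path of $n=\beta/T$ bad blocks. There are at most $L8^n$ such paths. Each contains at least $n/41^2$ blocks at mutual distance at least 20, with two possible kinds for each. Since $BT$ is large,

$$
{\rm Prob}(\text{some loop winds in time})\le C_L'e^{-cJ\beta}.
$$

Insert this in (3) and let $\beta\to\infty$ to obtain the gap in (b).

The element $-1\in O(3)$ acts as $(-1)^N$, so the gap applies to odd $N$. Applying it to $N=pL\pm1$ at values of $\mu$ approaching $\mu_\pm$ from inside the lobe gives (5).

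**Dimer order.** Return to $\varepsilon_\pm=\delta/2$, where the ground state has $N=pL$. Eq. (8) with doubled hopping gives $\langle H+\sum V_b\rangle\ge-CJL$. Since $E_0\le0$, translation invariance gives $-\langle V_b\rangle\le CJ$.

For a real function $\theta$, put $S(\theta)=\sum\theta(x)S^z_x$. Applied to a ground state, it produces a state of spin 1. The gap and the double commutator with $H$ then give

$$
\langle S(\theta)^2\rangle\le\frac1{2cJ}\big\langle[S(\theta),[H,S(\theta)]]\big\rangle\le C\sum_x|\theta(x+1)-\theta(x)|^2 . \tag{18}
$$

For an interval $\Lambda=[x,y]$, let $\mathcal N$ count the loops that cross $\Lambda$ an odd number of times at time zero. Orienting the loops gives $\langle(S^z_\Lambda)^2\rangle\ge\frac23\langle\mathcal N\rangle$. Thus $\langle\mathcal N\rangle\le C$, by (18).

The string operator $e^{i\pi(S^z_\Lambda+N_\Lambda)}$ gives a sign to each neutral atom in $\Lambda$. It changes the weight of each of these $\mathcal N$ loops from 3 to 1 and leaves the others unchanged. By Jensen's inequality,

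$$
\big\langle e^{i\pi(S^z_\Lambda+N_\Lambda)}\big\rangle=\big\langle3^{-\mathcal N}\big\rangle\ge c_1>0 . \tag{19}
$$

These loop identities are used at finite $\beta$, followed by $\beta\to\infty$. Because $p$ is odd, (10) and (19) imply

$$
(-1)^{|\Lambda|}\,{\rm Re}\langle e^{i\pi S^z_\Lambda}\rangle\ge c_1-C\sqrt s .
$$

Suppose $|\Lambda|\ge2R$. Let $\theta$ vanish outside $\Lambda$, rise linearly to $\pi$ over $R$ sites from each end, and equal $\pi$ in between. Then

$$
e^{i\pi S^z_\Lambda}=O_xO'_y\,e^{iS(\theta)},
$$

where $O'_y$ is the mirror image of $O_x$, ending at $y$. By (18), the last factor changes the ground state by at most $C/\sqrt R$ in norm. Choosing $R$ large and $s_p$ small gives

$$
(-1)^{y-x+1}\,{\rm Re}\langle O_xO'_y\rangle\ge c_1/2
$$

at all separations of at least $2R$. Sum over $x$ and $y$ and use the Cauchy–Schwarz inequality with $\|O'_y\|=1$. This proves (c). ∎

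The dimer order of the lowest lobe, inferred from finite chains in Ref. [4], thus holds in the thermodynamic limit in region (2), and in every other odd lobe as well. By (5), the one-particle formula used there for the phase boundaries overshoots each edge by an amount of order at least $t^2/(U-2U_2)$ in this region.

Ref. [4] also found that doping suppresses the dimer peak. The spin gap nevertheless survives the doping described in (a). So does the string order (19), with $c_1$ replaced by $3^{-C/s}$, since $-\langle V_b\rangle\le Ct$ throughout $\mathcal M$.

The constant $s_p$ is not explicit, and region (2) does not reach the values $U_2/U=0.2$ and $0.4$ simulated in Ref. [4], or the smaller value for sodium. Dimerization is established through $O_x$ rather than through the bond hopping measured there. We have not determined the decay of pair correlations in the doped state.
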